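# A short proof of Heap's theorem on bordism invariants of the mapping class group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heap proved that the bordism homomorphism on the $k$-th term of the Johnson filtration is Morita's homomorphism and that its kernel is the $(2k-1)$-st term. The known proofs rest on the Igusa–Orr computation of the third homology of free nilpotent groups. We give a short proof over $\mathbb Z$ that does not use it. One inclusion follows from a single application of Poincaré duality. The other comes down to the fact that the Jacobi identity need only be checked when one entry is a generator.

## 1. Introduction

Write $G_1=G$ and $G_{j+1}=[G,G_j]$ for the lower central series, with $[x,y]=xyx^{-1}y^{-1}$. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary component, and let $F=\pi_1\Sigma$, based on the boundary. Let $\mathcal J(k)$ be the group of mapping classes, relative to $\partial\Sigma$, that act trivially on $F/F_k$. Fix $k\ge2$. Put $N=F/F_k$, and let $I$ be the augmentation ideal of $\mathbb ZN$.

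For a mapping class $f$, form the mapping torus and its filling:
$$T_f=\Sigma\times[0,1]\big/\,(x,0)\sim(f(x),1),\qquad M_f=T_f\cup(\partial\Sigma\times D^2).$$
Then $\pi_1M_f=F/K_f$, where $K_f$ is normally generated by the elements $f_*(x)x^{-1}$. Hence
$$f\in\mathcal J(m)\iff K_f\subset F_m. \tag{1}$$
So each $f\in\mathcal J(k)$ gives a map $\phi_f:M_f\to X=K(N,1)$ and a bordism class $\sigma_k(f)=[M_f,\phi_f]\in\Omega_3(X)$. We take $X$ to contain $\Sigma$, with the inclusion inducing $F\to N$. We identify $\Omega_3$ with $H_3$ by taking fundamental classes; this is possible for every pair of spaces, because $\Omega_1=\Omega_2=\Omega_3=0$ for a point.

**Theorem A** (Heap [H, Theorems 5.2, 5.3 and 5.18]). *For every genus and every $k\geq 2$, the map $\sigma_k:\mathcal J(k)\to\Omega_3(X)=H_3(N)$ is a homomorphism, equal to Morita's homomorphism, and*
$$\ker\sigma_k=\mathcal J(2k-1).$$
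*Likewise, the class of $(T_f,\partial T_f)$ in $\Omega_3(X,\partial\Sigma)$ vanishes if and only if $f\in\mathcal J(2k-1)$.*

### Previous proofs

Igusa and Orr [IO] computed the groups $H_3(F/F_m)$ and the maps between them. They construct a weighted resolution for nilpotent groups, compare it with a Koszul complex by one spectral sequence, and compute the homology of free nilpotent Lie rings by another.

Heap's proof follows Cochran, Gerges and Orr [CGO, §6]. It quotes [IO] for both inclusions. For $\ker\sigma_k\subset\mathcal J(2k-1)$ it also uses Massey products, handle trading in dimension four, and Turaev's realization theorem for nilpotent homotopy types.

Massuyeau [Ma] gave a second proof, using Malcev Lie algebras, Pickel's isomorphism, symplectic expansions and tree diagrams. It too depends on [IO]. I know of no earlier proof that avoids [IO].

### What is new

The kernel statement follows in a few lines from the next two propositions, in which $F$ may be any free group of finite rank. The statements are known from [CGO] and [IO] respectively. The proofs are new.

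**Proposition B.** *Let $M$ be a closed connected oriented $3$-manifold with fundamental group $\pi$, and let $\phi:M\to K(N,1)$ induce an isomorphism $\pi/\pi_k\cong N$. If $\phi_*[M]=0$, then $\pi\to N$ lifts to $F/F_{2k-1}$.*

**Proposition C.** *The map $H_3(F/F_{2k-1})\to H_3(F/F_k)$ is zero.*

The proof of Proposition B goes from $k$ to $2k-1$ in one step, using twisted coefficients. The proof of Proposition C computes neither homology group. Apart from Poincaré duality and basic group homology [Br], we use three classical facts.

- If subgroups $G=G^{(1)}\supset G^{(2)}\supset\cdots$ satisfy $[G^{(i)},G^{(j)}]\subset G^{(i+j)}$, then commutators make $\bigoplus G^{(j)}/G^{(j+1)}$ a Lie ring [Se, Part I, Ch. II].
- $L=\bigoplus F_j/F_{j+1}$ is the free Lie ring on $L_1=F/F_2$ (Magnus and Witt; see [Se, Part I, Ch. IV]).
- The integral group ring of a finitely generated nilpotent group is Noetherian [Ha].

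Sections 2–4 contain the whole proof of Theorem A. Section 5 is a supplement on Heap's spin refinement. It determines the kernel of that refinement on the Torelli group for $g\ge3$ and corrects a statement in [H] about the Birman–Craggs homomorphisms.

## 2. Proof of Proposition B

The group $A=F_k/F_{2k-1}$ is abelian, and conjugation makes it an $N$-module with $I^{k-1}A=0$. We first show that
$$\phi_*:H_1(M;A)\to H_1(N;A)\quad\text{is an isomorphism.} \tag{2}$$
For any group $G$ with augmentation ideal $I_G$ we have $H_1(G;A)=\ker(I_G\otimes_GA\to A)$. The kernel of $I_\pi\to I$ is the ideal generated by $\pi_k-1$, so it lies in $I_\pi^k$. The image of $I_\pi^k\otimes A$ in $I_\pi\otimes_\pi A$ is zero, since $k-1$ factors can be moved across the tensor sign. Thus $I_\pi\otimes_\pi A=I\otimes_NA$. As $H_1(M;A)=H_1(\pi;A)$, this proves (2).

Let $\varepsilon\in H^2(N;A)$ be the class of the extension $A\to F/F_{2k-1}\to N$. Then
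$$\phi_*\big(\phi^*\varepsilon\cap[M]\big)=\varepsilon\cap\phi_*[M]=0 .$$
By (2) and Poincaré duality, $\phi^*\varepsilon=0$. Since $H^2(\pi;A)$ injects into $H^2(M;A)$, the pullback of the extension to $\pi$ splits. A splitting gives the required lift. ∎

## 3. Proof of Proposition C

### 3.1. Two lemmas

The first lemma is the source of the number $2k-1$.

**Lemma 1.** *Let $\mathfrak e=\bigoplus_{j\ge k}\mathfrak e_j$ be a graded $L$-module, and let $\delta:\mathfrak e\to L_{\ge k}$ be a surjective map of graded $L$-modules. Suppose that*

(a) *$\mathfrak e_{j+1}=L_1\cdot\mathfrak e_j$ for $j\ge k$;*

(b) *$L\cdot\ker\delta=0$;*

(c) *$(\delta e)\cdot e=0$ for all $e\in\mathfrak e$.*

*Then $\delta$ is injective in degrees $\ge2k$.*

*Proof.* Put $\tilde L=L_{<2k}\oplus\mathfrak e_{\ge2k}$ and $p=\mathrm{id}\oplus\delta:\tilde L\to L$. We will make $\tilde L$ a Lie ring generated by $L_1$.

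For homogeneous $a,b\in L$, of degrees $|a|$ and $|b|$, define $\{a,b\}\in\tilde L$ by
$$\{a,b\}=\begin{cases}[a,b]&\text{if }|a|+|b|<2k,\\ a\cdot e&\text{if }|a|+|b|\ge2k\text{ and }b=\delta e,\\ -b\cdot e&\text{if }|a|+|b|\ge2k\text{ and }a=\delta e.\end{cases}$$
The cases are exhaustive. The value is independent of $e$ by (b), and polarizing (c) shows that the last two cases agree when both apply. We obtain an alternating bilinear map with $p\{a,b\}=[a,b]$. Give $\tilde L$ the product $a*b=\{pa,pb\}$. Then $p$ preserves products, and $L_1$ generates $\tilde L$ by (a).

We claim that for $x\in L_1$ and homogeneous $b,c\in L$,
$$\{x,[b,c]\}=\{[x,b],c\}+\{b,[x,c]\}. \tag{3}$$
In total degree less than $2k$, this is the Jacobi identity of $L$. Otherwise $|b|+|c|\ge2k-1$, so one of $b,c$ has degree at least $k$. By skew symmetry we may assume $c=\delta e$. Then (3) reads
$$x\cdot(b\cdot e)=[x,b]\cdot e+b\cdot(x\cdot e),$$
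which holds in every $L$-module.

By (3), the operator $\operatorname{ad}x=x*(-)$ is a derivation of $\tilde L$ for each $x\in L_1$. The elements $a$ for which $\operatorname{ad}a$ is a derivation form a subring: for such $a$ we have $\operatorname{ad}(a*b)=[\operatorname{ad}a,\operatorname{ad}b]$, and a commutator of derivations is a derivation. This subring contains $L_1$, so it is all of $\tilde L$. Hence $\tilde L$ is a Lie ring.

Since $L$ is free, the identity of $L_1$ extends to a surjection $L\to\tilde L$ whose composite with $p$ is the identity. So $p$ is injective. ∎

The second lemma is a special case of the classical Artin–Rees property (see [BD]). We include the standard argument.

**Lemma 2.** *Let $G$ be a finitely generated nilpotent group and $W$ a finitely generated $\mathbb ZG$-module. If $t\in\bigcap_jI_G^jW$ is fixed by $G$, then $t=0$.*

*Proof.* Choose a submodule $U$ maximal subject to $U\cap\mathbb Zt=0$. Then $V=W/U$ is a Noetherian module in which every nonzero submodule contains a nonzero fixed vector. It suffices to show that any such $V$ is killed by a power of $I_G$, for then $t\in U$.

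We induct on the length of a central series of $G$ with cyclic factors, the case $G=1$ being trivial. Let $z$ generate the bottom term. Then $\theta=z-1$ is a module endomorphism of $V$. For large $m$ we have $\ker\theta^m=\ker\theta^{2m}$, so $\ker\theta^m\cap\operatorname{im}\theta^m=0$. Fixed vectors lie in $\ker\theta^m$, so $\operatorname{im}\theta^m=0$. Thus the submodules $\ker\theta^i$ form a finite filtration of $V$. Each factor embeds, by a power of $\theta$, in the $G/\langle z\rangle$-module $\ker\theta$, to which the inductive hypothesis applies. ∎

### 3.2. The proof

**Step 1: the usual description of $H_3$.** Put $R=F_k$ and $P=R/[R,R]$, and write $\bar r\in P$ for the class of $r\in R$. Let
$$W=I\otimes_NP,\qquad \mu:W\to P,\qquad \mu\big((x-1)\otimes\bar r\big)=(x-1)\bar r=\overline{[x,r]}.$$
With $n$ the rank of $F$, dimension shifting along the relation sequence $0\to P\to(\mathbb ZN)^n\to\mathbb ZN\to\mathbb Z\to0$ [Br, II.5] gives
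$$H_3(F/R)\cong H_1(F/R;P)=\ker\mu. \tag{4}$$
This description holds for every normal subgroup $R$ of $F$ and is natural for inclusions of normal subgroups.

Let $N$ act on $W$ by left multiplication on $I$. The module $W$ is finitely generated, since $I$ and $P$ are. The group $N$ fixes $\ker\mu$, because $au=a\otimes\mu(u)$ for $a\in I$ and $u\in W$.

Now let $t\in\ker\mu$ come from $H_3(F/S)$, where $S=F_{2k-1}$. We must show that $t=0$. By (4) for $S$, we can write $t=\sum(x_i-1)\otimes\bar s_i$ with $x_i\in F$, $s_i\in S$ and $\prod[x_i,s_i]\in[S,S]$. Terms with $x_i\in S$ contribute nothing to the sum. After appending such terms, we have
$$t=\sum(x_i-1)\otimes\bar s_i,\qquad \prod[x_i,s_i]=1,\qquad s_i\in F_{2k-1}. \tag{5}$$

**Step 2: a group that records both expressions in (5).** Let $E=R\times W$ be the direct product, with projection $\delta:E\to R$. The group $F$ acts on $E$ by the automorphisms
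$$x\cdot(r,u)=\big(xrx^{-1},\ u+(x-1)\otimes\bar r\big).$$
This is an action because $xy-1=(x-1)y+(y-1)$. In $E\rtimes F$ we have
$$[x,(r,u)]=\big([x,r],\ (x-1)\otimes\bar r\big). \tag{6}$$
In particular, $[x,e]$ depends only on $x$ and $\delta e$, and $[\delta e,e']=[e,e']$ for $e,e'\in E$.

Put $E_j=E$ for $j\le k$, and $E_{j+1}=[F,E_j]$ for $j\ge k$. These subgroups are $F$-invariant. They are normal in $E\rtimes F$, since $E$ acts on itself through $\delta$. For $j\ge k$ we have $\delta E_j=F_j$, and the image of $F_j$ in $P$ is $I^{j-k}P$. So (5) and (6) give
$$(1,t)\in E_{2k},\qquad E_{j+1}\subset R\times I^{j-k}W\quad(j\ge k). \tag{7}$$

**Step 3: the associated graded.** The three subgroups lemma gives $[F_i,E_j]\subset E_{i+j}$, by induction on $i$. Hence also $[E_i,E_j]=[\delta E_i,E_j]\subset E_{i+j}$. So the filtration $E_j\rtimes F_j$ has an associated graded Lie ring $\mathfrak e\rtimes L$, where $\mathfrak e_j=E_j/E_{j+1}$. The map $\delta$ induces a surjection of graded $L$-modules $\mathfrak e\to L_{\ge k}$. We check the hypotheses of Lemma 1.

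(a) This is the definition of $E_{j+1}$.

(b) Suppose $e\in E_j$, $j\geq k$, and $\delta e\in F_{j+1}$. Choose $e'\in E_{j+1}$ with $\delta e'=\delta e$. For $x\in F_i$ we get $[x,e]=[x,e']\in E_{i+j+1}$.

(c) The identity $[\delta e,e']=[e,e']$ passes to the Lie ring, where $[e,e]=0$.

By Lemma 1, the map $E_j/E_{j+1}\to F_j/F_{j+1}$ is injective for all $j\ge2k$. The element $(1,t)$ lies in $E_{2k}$ and maps to $1\in F$, so it lies in every $E_j$. By (7), $t\in\bigcap_jI^jW$. Lemma 2 gives $t=0$. ∎

*Sources of ideas.* The map $E\to F$ is a crossed module. Its use here was suggested by the formula $H_3(F/R)=\ker(F\wedge R\to F)$ from the theory of nonabelian exterior products [BL], which we do not need. The degree count in (3) is related to the IHX argument of [Ma, Proposition 1.3].

## 4. Proof of Theorem A

**The kernel.** If $f\in\mathcal J(2k-1)$, then by (1) the map $\pi_1M_f\to N$ factors through $F/F_{2k-1}$. Proposition C gives $\sigma_k(f)=0$.

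Conversely, suppose $\sigma_k(f)=0$. Proposition B gives a lift $F/K_f\to F/F_{2k-1}$. The composite $F\to F/K_f\to F/F_{2k-1}$ induces an endomorphism of $F/F_{2k-1}$ that is the identity on $F/F_2$. This endomorphism is then the identity on each lower central factor, so it is injective. It kills the image of $K_f$. Hence $K_f\subset F_{2k-1}$, that is, $f\in\mathcal J(2k-1)$.

**The relative class.** Choose $\phi_f$ so that it projects the solid torus $\partial\Sigma\times D^2$ onto $\partial\Sigma$. Its restriction to $T_f$ represents Heap's relative class. That class is therefore the image of $\sigma_k(f)$ under $H_3(X)\to H_3(X,\partial\Sigma)$. This map is an isomorphism because $\partial\Sigma$ is a circle.

**Morita's homomorphism.** We recall the definition [Mo]. Let $\zeta$ be the oriented boundary loop. In the normalized bar complex of $F$, choose chains $s$ and $c_f$ with
$$\partial s=-\zeta,\qquad \partial c_f=s-f_*s. \tag{8}$$
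The image of $c_f$ in the bar complex of $N$ is a cycle, and its class is Morita's $\tilde\tau_k(f)$. It is independent of the choices because $H_2(F)=H_3(F)=0$. It is additive in $f$ because we may take $c_{fh}=c_f+f_*c_h$.

To compare it with $\sigma_k$, use normalized singular chains with all vertices at the base point. Recording the consecutive edges of each simplex gives the canonical chain map to the bar complex of the fundamental group. Choose such singular chains $s,c_f$ on $\Sigma$ satisfying (8).

View $M_f$ as the open book obtained from $T_f$ by collapsing each circle $\{x\}\times S^1$, $x\in\partial\Sigma$. The quotient map $\Sigma\times[0,1]\to M_f$ is a homotopy, stationary on $\partial\Sigma$, from $f$ to the inclusion of the page $\Sigma=\Sigma\times1$. Its prism operator $Q$ satisfies $Q\zeta=0$, so $\partial Qs=s-f_*s$. Thus $c_f-Qs$ is a cycle. It represents $[M_f]$, since it does so in $H_3(M_f,\Sigma)\cong H_3(M_f)$.

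Each simplex of $Qs$ has a constant loop among its consecutive edges, so it maps to zero in the normalized bar complex. Therefore $\sigma_k(f)=\tilde\tau_k(f)$, and in particular $\sigma_k$ is a homomorphism. ∎

The Johnson homomorphism $\tau_k$ has kernel $\mathcal J(k+1)\supset\mathcal J(2k-1)$, so $\sigma_k$ also determines $\tau_k$.

## 5. Supplement: the spin refinement

Let $q$ be a spin structure on $\Sigma$, equivalently a quadratic form on $H_1(\Sigma;\mathbb Z/2)$. For $f\in\mathcal J(k)$ it extends uniquely to $M_f$, because $H^1(M_f;\mathbb Z/2)\cong H^1(\Sigma;\mathbb Z/2)$. Heap defines
$$\eta_{q,k}(f)=[M_f,\phi_f,q]\in\Omega_3^{\rm spin}(X).$$
Forgetting $q$ recovers $\sigma_k$, and hence the Morita and Johnson homomorphisms.

We recall a standard gluing, used in [H]. Suppose $\Sigma$ is embedded in a closed oriented $3$-manifold $Y$. Glue $Y\times[0,1]$ to $M_f\times[0,1]$ along product neighbourhoods of $\Sigma$ in their upper ends. The result $Z\simeq Y\cup_\Sigma M_f$ is a bordism from $Y\sqcup M_f$ to the manifold obtained by cutting $Y$ along $\Sigma$ and regluing by $f$. Spin structures and maps to $X$ that agree on $\Sigma$ extend over $Z$. Taking $Y=M_h$ shows that $\eta_{q,k}$ is a homomorphism.

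Now take $Y=S^3$, with an embedding that induces $q$. The reglued manifold is a homology sphere. Its Rochlin invariant in $\mathbb Z/16$ is by definition $8\rho_q(f)$, where $\rho_q:\mathcal J(2)\to\mathbb Z/2$ is the Birman–Craggs homomorphism. By Mayer–Vietoris, $H_2(M_f)\to H_2(Z)$ is onto, so $Z$ has signature zero. This gives the known formula
$$\operatorname{Roch}(M_f,q)=8\rho_q(f), \tag{9}$$
whose idea is due to Turaev (see [HM, §6]).

We use one theorem of Johnson ([J1, J2]; see also [BMP, §1]). For $g\ge3$, the homomorphism $\beta$ defined by $\beta(f)(q)=\rho_q(f)$ maps $\mathcal J(3)$ onto the polynomial functions of degree at most $2$ on the affine space $(\mathbb Z/2)^{2g}$ of spin structures. These functions form a space of dimension $d+1$, where $d=2g+\binom{2g}2$.

**Proposition D.** *For $g\ge3$ and every $q$,*
$$\ker\eta_{q,2}=\{f\in\mathcal J(3):\beta(f)\text{ is constant}\}.$$

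*Proof.* Suppose $\eta_{q,2}(f)=0$. Then $f\in\mathcal J(3)$ by Theorem A. Choose a spin null-bordism over $X$. Every class in $H^1(M_f;\mathbb Z/2)$ comes from $X$, so every spin structure on $M_f$ extends over this same $4$-manifold. All the Rochlin invariants of $M_f$ are therefore equal, and $\beta(f)$ is constant by (9).

By Johnson's theorem, the right-hand side has index $2^d$ in $\mathcal J(3)$. On the other hand, $\eta_{q,2}$ maps $\mathcal J(3)$ into the kernel of $\Omega_3^{\rm spin}(X)\to H_3(X)$, where $X$ is a homotopy $2g$-torus. By the Atiyah–Hirzebruch spectral sequence, this kernel has order at most
$$|H_2(X;\mathbb Z/2)|\cdot|H_1(X;\mathbb Z/2)|=2^d.$$
So $\ker\eta_{q,2}$ has index at most $2^d$ in $\mathcal J(3)$, and the inclusion is an equality. ∎

Thus $\eta_{q,2}$ carries exactly the information in $\tau_2$ and the differences $\rho_{q'}-\rho_{q''}$. It determines no individual $\rho_{q'}$, since some $f\in\mathcal J(3)$ has $\beta(f)\equiv1$.

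Theorem 6.2 of the arXiv version of [H] asserts that, when $q$ has Arf invariant zero, $\rho_q$ is the composite of $\eta_{q,2}$ with the map to $\Omega_3^{\rm spin}(S^1)$ induced by some $\alpha\in H^1(\Sigma)$. By Proposition D, this cannot hold as an identity of homomorphisms for $g\geq3$. The proof in [H] chooses $\alpha$ separately for each generator. Sato [Sa, §3] had already identified these composites with differences of Rochlin invariants.

## References

[BD] K. S. Brown and E. Dror, *The Artin–Rees property and homology*, Israel J. Math. 22 (1975), 93–109.

[BL] R. Brown and J.-L. Loday, *Van Kampen theorems for diagrams of spaces*, Topology 26 (1987), 311–335.

[BMP] T. Brendle, D. Margalit and A. Putman, *The kernel of the Birman–Craggs–Johnson homomorphism*, arXiv:2608.26001.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CGO] T. Cochran, A. Gerges and K. Orr, *Dehn surgery equivalence relations on 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 131 (2001), 97–127.

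[H] A. Heap, *Bordism invariants of the mapping class group*, Topology 45 (2006), 851–886. Statements and numbering refer to arXiv:math/0502587.

[Ha] P. Hall, *Finiteness conditions for soluble groups*, Proc. London Math. Soc. (3) 4 (1954), 419–436.

[HM] K. Habiro and G. Massuyeau, *From mapping class groups to monoids of homology cobordisms: a survey*, arXiv:1003.2512.

[IO] K. Igusa and K. Orr, *Links, pictures and the homology of nilpotent groups*, Topology 40 (2001), 1125–1166.

[J1] D. Johnson, *Quadratic forms and the Birman–Craggs homomorphisms*, Trans. Amer. Math. Soc. 261 (1980), 235–254.

[J2] D. Johnson, *The structure of the Torelli group III*, Topology 24 (1985), 127–144.

[Ma] G. Massuyeau, *Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant*, Bull. Soc. Math. France 140 (2012), 101–161; arXiv:0809.4629.

[Mo] S. Morita, *Abelian quotients of subgroups of the mapping class group of surfaces*, Duke Math. J. 70 (1993), 699–726.

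[Sa] M. Sato, *The abelianization of the level 2 mapping class group*, arXiv:0804.4789.

[Se] J.-P. Serre, *Lie Algebras and Lie Groups*, Lecture Notes in Mathematics 1500, Springer, 1992.
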